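\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\PP}{\mathcal P}
\newcommand{\VV}{\mathcal V}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\sD}{\mathsf D}
\newcommand{\sL}{\mathsf L}
\newcommand{\sN}{\mathsf N}
\newcommand{\sZ}{\mathsf Z}

\begin{document}
\title{On the globally determined varieties of semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

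\begin{abstract}
Let $\PP(S)$ be the semigroup of non-empty subsets of a semigroup $S$ under setwise multiplication. A class of semigroups is globally determined if $\PP(S)\cong\PP(T)$ forces $S\cong T$ for all its members $S$ and $T$. The Tamura--Shafer problem asks which classes have this property.

We solve the problem for all varieties of semigroups, assuming the generalized continuum hypothesis: a variety is globally determined if and only if it consists of completely regular semigroups or of inflations of Clifford semigroups. Necessity holds in ZFC, while sufficiency, whose completely regular case is due to Yu and Zhao, requires some set-theoretic assumption. We also show that the finite commutative semigroups with zero squares are globally determined, so the classification does not carry over to finite semigroups.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
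\label{sec:intro}

Let $S$ be a semigroup (our conventions are collected in Section~\ref{subsec:generalities}). The \evid{large power semigroup} $\PP(S)$ has the non-empty subsets of $S$ as its elements and
\[
XY:=\{xy:x\in X,\ y\in Y\}
\]
as its multiplication. Its finite members make up the \evid{finitary power semigroup} $\PP_\fin(S)$. A class of semigroups is \evid{globally determined} if any two of its members with isomorphic large power semigroups are isomorphic. Deciding whether a given class is globally determined is known as the \evid{Tamura--Shafer problem}, after \cite{TS}.

Mogiljanskaja \cite{Mog} found that the answer is negative for the class of all semigroups, and most work on the problem has proceeded one class at a time. The answer is positive for groups \cite{Sha}, semilattices \cite{Kob}, and Clifford semigroups \cite{GZ}. Under the generalized continuum hypothesis (GCH), it is also positive for completely regular semigroups \cite{YZ}.

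Here we treat all classes defined by identities at once. The answer involves the following semigroups, where unlisted products are equal to $0$:
\[
\begin{array}{ll}
\sZ:=\{z,0\}, & \sD:=\{e,a,0\}\ \text{ with } e^2=e,\ ea=a,\\[2pt]
\sL:=\{p,q\}\ \text{ with } xy=x\text{ for all }x,y,\qquad & \sN:=\{a,b,c,0\}\ \text{ with } ab=ba=c.
\end{array}
\]
We write $S^\op$ for the opposite of $S$. Recall that $S$ is an \evid{inflation} of a subsemigroup $R$ if there is a map $\rho\colon S\to R$ that fixes $R$ pointwise and satisfies $xy=\rho(x)\rho(y)$ for all $x,y\in S$.

\begin{theorem}
\label{thm:main}
Consider the following conditions on a variety $\VV$ of semigroups.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:a} $\VV$ is globally determined.
\item\label{it:b} $\VV$ contains none of $\sN$, $\sD$, $\sD^\op$, $\sL\times\sZ$, and $\sL^\op\times\sZ$.
\item\label{it:c} Either every member of $\VV$ is completely regular, or every member of $\VV$ is an inflation of a Clifford semigroup.
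\end{enumerate}
Then \ref{it:a} implies \ref{it:b}, and \ref{it:b} is equivalent to \ref{it:c}. Under GCH, the three conditions are equivalent.
\end{theorem}

Under GCH, then, one can decide whether a finite list of identities defines a globally determined class by testing it on five semigroups of order at most four. The next statement explains why a set-theoretic hypothesis is needed. Both results are proved in Section~\ref{sec:proof-main}.

\begin{corollary}
\label{cor:non-injective}
If $2^\kappa=2^\lambda$ for two distinct cardinals $\kappa$ and $\lambda$, then a variety of semigroups is globally determined if and only if it consists of Clifford semigroups.
\end{corollary}

There are two main ingredients. The first is a family of countable counterexamples in the variety generated by each of the five semigroups (Section~\ref{sec:five}); these work for $\PP_\fin$ as well. The second is a rigidity theorem for inflations of periodic Clifford semigroups (Proposition~\ref{prop:inflations}), obtained by recognizing principal ideals inside the power semigroup. Its last step reads the size of a set off the number of solutions to equations in the power semigroup, a device also used in \cite[Lemma~4]{Rago} and \cite[Proposition~2.4]{BT}. For completely regular varieties we rely on Yu and Zhao's theorem, recalled as Theorem~\ref{thm:YZ}.

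The recent literature contains positive answers for inverse semigroups \cite{LT}, monoids \cite{DL}, and cancellative semigroups \cite{LTWa}, none of which form a variety of semigroups. In the other direction, Li, Tringali, and Wang \cite{LTWb} have shown that finite semigroups are not globally determined. Their examples are non-commutative semigroups with zero in which every square is zero. In Section~\ref{sec:proof-finite} we prove that no such example can be commutative.

\begin{theorem}
\label{thm:finite}
The class of finite commutative semigroups with zero in which $x^2=0$ for all $x$ is globally determined.
\end{theorem}

In particular, the variety generated by $\sN$ is not globally determined, although the class of its finite members is. We leave open the classification of the globally determined pseudovarieties of finite semigroups; we do not even know whether the finite commutative semigroups form one.

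\section{Preliminaries}
\label{sec:preliminaries}

This section sets up our conventions and provides the facts about twins and varieties on which the proofs depend.

\subsection{Generalities}
\label{subsec:generalities}
We work in ZFC and mention any further axiom explicitly. We let $\mathbb N$ be the set of non-negative integers, $\llb 1,k\rrb:=\{1,\ldots,k\}$, and $\mathfrak c:=2^{\aleph_0}$. The power set of $M$ is $2^M$, and $\pi[X]$ is the image of a set $X$ under a map $\pi$. In products of sets, we often write $x$ for $\{x\}$. Standard facts on semigroups can be found in \cite{How}.

A semigroup is \evid{completely regular} if it is a union of groups, and \evid{Clifford} if, in addition, its idempotents are central. It is \evid{periodic} if each element has an idempotent power. An element is \evid{decomposable} if it is a product of two elements. Two elements $x,y$ of a semigroup $S$ are \evid{twins} if $xs=ys$ and $sx=sy$ for all $s\in S$; this is an equivalence relation, whose classes are the \evid{twin classes}.

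A \evid{variety} is a class of semigroups defined by identities. It is closed under subsemigroups, quotients, and direct products. Hence a set with a binary operation belongs to a variety $\VV$ as soon as its points are separated by product-preserving maps into members of $\VV$; associativity is then automatic.

\subsection{Preparations}
The only result on power semigroups that we import is the following theorem of Yu and Zhao \cite{YZ} (see also \cite[Section~1]{DL}).

\begin{theorem}
\label{thm:YZ}
Assume GCH. If $S$ and $T$ are completely regular semigroups with $\PP(S)\cong\PP(T)$, then $S\cong T$.
\end{theorem}

Next, we note that a semigroup with enough indecomposable twins can absorb more of them.

\begin{lemma}
\label{lem:absorb}
Let $U$ be a subsemigroup of a semigroup $V$, and let $W$ be the set of decomposable elements of $V$. If every twin class $C$ of $V$ meets $U$ and satisfies $|(C\cap U)\setminus W|=|C\setminus W|$, then $U\cong V$.
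\end{lemma}

\begin{proof}
Replacing factors by twins in $U$ shows that $W\subseteq U$. So there is a bijection $\theta\colon U\to V$ that fixes $W$ pointwise and maps each element to a twin. Then $\theta(x)\theta(y)=xy=\theta(xy)$ for all $x,y\in U$.
\end{proof}

We now prove the equivalence of \ref{it:b} and \ref{it:c}. Descriptions of varieties by forbidden members are classical (see the survey \cite{SVV}), and we claim no novelty for this one. We include a proof to have it in the exact form required.

\begin{lemma}
\label{lem:forbidden}
Let $\VV$ be a variety of semigroups.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:noZ} If $\sZ\notin\VV$, then every member of $\VV$ is completely regular.
\item\label{it:central} If $\VV$ contains none of $\sL$, $\sL^\op$, $\sD$, and $\sD^\op$, then idempotents are central in every member of $\VV$.
\end{enumerate}
\end{lemma}

\begin{proof}
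\ref{it:noZ} The identities that fail in $\sZ$ are those of the form $x=w$, with $x$ a letter and $w\ne x$ a word. If $\VV$ satisfies one of these, then substituting $x^2$ for every letter other than $x$ gives $x=x^m$ with $m\ge2$.

\ref{it:central} Let $S\in\VV$, let $e\in S$ be idempotent, and put $a:=es$ with $s\in S$. We claim that $ae=a$, and we may assume $a\ne e$. Since $ea=a$, the subsemigroup generated by $e$ and $a$ is $U=\{e,a\}\cup J$, where
\[
J:=\{a^{i+1}:i\ge1\}\cup\{a^ie:i\ge1\}
\]
is an ideal of $U$. If $a\notin J$, then also $e\notin J$ and the Rees quotient $U/J$ is isomorphic to $\sD$, which is impossible. If $a=a^ie$, the claim is clear. If $a=a^{i+1}$, then $g:=a^i$ is an idempotent with $ag=a$ and $eg=g$. In this case $\{g,ge\}$ is a right zero semigroup, so $ge=g$ because $\sL^\op\notin\VV$, and $ae=age=ag=a$.

We have shown that $es=ese$. Dually $se=ese$, and thus $e$ is central.
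\end{proof}

\begin{proposition}
\label{prop:structure}
Conditions \ref{it:b} and \ref{it:c} of Theorem~\ref{thm:main} are equivalent.
\end{proposition}

\begin{proof}
None of the five semigroups is completely regular. In an inflation of a Clifford semigroup, products lie in subgroups and idempotents are central. The first property fails in $\sN$ and the second in the other four semigroups. So \ref{it:c} implies \ref{it:b}.

Assume \ref{it:b}. By Lemma~\ref{lem:forbidden}\ref{it:noZ}, we may suppose that $\sZ\in\VV$. Then $\sL,\sL^\op\notin\VV$, and idempotents are central throughout $\VV$ by Lemma~\ref{lem:forbidden}\ref{it:central}.

Take an identity of $\VV$ that fails in $\sN$. Both sides have length at least two, since it holds in $\sZ$. In the commutative semigroup $\sN$, all squares and all products of three elements vanish. Therefore one side is a product $xy$ of distinct letters, and the other is neither $xy$ nor $yx$. Substituting $xy$ for any further letters, we get an identity
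\begin{equation}
\label{eq:identity}
xy=w(x,y),
\end{equation}
where $w$ is $x^2$, $y^2$, or a word of length at least three. If $w$ is $x^2$, $y^2$, $xyx$, or $yxy$, then Eq.~\eqref{eq:identity} implies that $xy$ equals $xy^2$, $x^2y$, $xyx^2$, or $y^2xy$, respectively. Every word in $x,y$ of length at least three, apart from $xyx$ and $yxy$, has a square factor. So we may assume that $w$ has length $m\ge3$ and has a square factor. Setting $y=x$ gives $x^2=x^m$. Hence, for $n:=2(m-2)$, the variety satisfies $x^{n+2}=x^2$ and $x^{2n}=x^n$.

Let $S\in\VV$ and $x,y\in S$. By Eq.~\eqref{eq:identity}, $xy$ can be written with a factor $t^2=t^2t^n$, where $t\in S$. Thus $xy\in eS$ for the central idempotent $e:=t^n$. One of the two letters occurs $j\ge2$ times in $w$, and substituting $e$ for the other letter shows that $s=s^j$ for all $s\in eS$. So $xy$ lies in a subgroup. It follows that the union $R$ of the subgroups of $S$ is a Clifford subsemigroup, and that $\rho(x):=x^{n+1}$ defines a map $S\to R$ fixing $R$ pointwise.

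Finally, put $u:=(xy)^n$ and write $u=xs$ with $s\in S$. As $u$ is a central idempotent, $u=xus$, whence $u=x^nus^n$ and $x^nu=u$. Symmetrically, $uy^n=u$. Since $xy=uxyu$, we obtain $\rho(x)\rho(y)=x^n(xy)y^n=xy$. So $S$ is an inflation of $R$.
\end{proof}

\section{Focus on five small semigroups}
\label{sec:five}

Call a sequence $S_1,S_2,\ldots$ of countable semigroups \evid{ambiguous} if its terms are pairwise non-isomorphic, while $\PP(S_k)\cong\PP(S_l)$ and $\PP_\fin(S_k)\cong\PP_\fin(S_l)$ for all $k,l$. We will find such a sequence in every variety that violates condition \ref{it:b}. The first construction, which adjoins annihilating elements to a nilpotent semigroup, is in the spirit of Mogiljanskaja's examples \cite{Mog}.

\begin{proposition}
\label{prop:N}
Every variety containing $\sN$ contains an ambiguous sequence.
\end{proposition}

\begin{proof}
For $k\in\mathbb N$, take distinct symbols to form the set
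\[
S_k:=\{a_i,b_i,c_i:i\in\mathbb N\}\cup\{z_1,\ldots,z_k\}\cup\{0\},
\]
and let $a_ib_i=b_ia_i=c_i$ be the only non-zero products. For each $i$, there is a product-preserving map $S_k\to\sN$ sending $a_i,b_i,c_i$ to $a,b,c$ and everything else to $0$. For each $j$, there is one sending $z_j$ to $c$ and everything else to $0$. These maps separate points, so $S_k$ lies in the variety. The annihilator $A$ of $S_k$ consists of $0$, the $c_i$, and the $z_j$. It has exactly $k$ elements that are indecomposable in $S_k$, so the $S_k$ are pairwise non-isomorphic.

We apply Lemma~\ref{lem:absorb} to $U:=\PP(S_0)$ and $V:=\PP(S_k)$. Only the twin class of a set $X\not\subseteq S_0$ needs attention. Such a set meets $A$, so it is a twin of each of the sets
\[
(X\setminus A)\cup C,\qquad\text{where } C\subseteq\{c_i:i\in\mathbb N\}\text{ and }|C|\ge2.
\]
These sets belong to $U$. They are indecomposable in $V$, because a product of two sets either contains $0$ or is a singleton $\{c_i\}$. There are $\mathfrak c=|V|$ of them, so the lemma gives $\PP(S_k)\cong\PP(S_0)$. With finite sets throughout and $\aleph_0$ in place of $\mathfrak c$, the same argument gives $\PP_\fin(S_k)\cong\PP_\fin(S_0)$.
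\end{proof}

The remaining constructions share one combinatorial idea. For $k\ge1$, let
\[
M_k:=\mathbb N\sqcup(\llb 1,k\rrb\times\mathbb N),
\]
and define $\pi\colon M_k\to M_k$ by $\pi(i):=i$ and $\pi(i,j):=i$. The map $\pi$ is idempotent and has exactly $k$ infinite fibres, but the number $k$ is lost on passing to subsets.

\begin{lemma}
\label{lem:fibres}
For all $k,l\ge1$, there is a bijection $\phi\colon2^{M_k}\to2^{M_l}$ that fixes $\emptyset$, matches finite sets with finite sets, and satisfies $\phi(\pi[X])=\pi[\phi(X)]$ for all $X\subseteq M_k$.
\end{lemma}

\begin{proof}
For $B\subseteq\mathbb N$, set $\mathcal F_k(B):=\{X\subseteq M_k:\pi[X]=B\}$, and note that $B\in\mathcal F_k(B)$. If $B$ misses $\llb1,k\rrb$, then $\mathcal F_k(B)=\{B\}$. Otherwise $\mathcal F_k(B)$ has $\mathfrak c$ infinite members, and it has $\aleph_0$ finite members or none according as $B$ is finite or infinite.

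Among the subsets of $\mathbb N$ that meet $\llb1,k\rrb$, there are $\aleph_0$ finite and $\mathfrak c$ infinite ones. The same counts hold for the subsets that miss $\llb1,k\rrb$. Hence there is a permutation $\psi$ of $2^{\mathbb N}$ that fixes $\emptyset$, matches finite sets with finite sets, and matches the sets meeting $\llb1,k\rrb$ with those meeting $\llb1,l\rrb$.

By the first paragraph, we can choose for each $B$ a bijection $\mathcal F_k(B)\to\mathcal F_l(\psi(B))$ that matches finite sets with finite sets and sends $B$ to $\psi(B)$. Let $\phi$ be the union of these bijections. For $X\in\mathcal F_k(B)$, we have $\phi(\pi[X])=\psi(B)=\pi[\phi(X)]$.
\end{proof}

\begin{proposition}
\label{prop:LD}
Every variety containing one of $\sL\times\sZ$, $\sL^\op\times\sZ$, $\sD$, and $\sD^\op$ contains an ambiguous sequence.
\end{proposition}

\begin{proof}
By duality, it suffices to deal with $\sL\times\sZ$ and $\sD$. Given $k,l\ge1$, let $\phi$ be as in Lemma~\ref{lem:fibres}.

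Suppose first that the variety contains $\sL\times\sZ$, and hence $\sL$ and $\sZ$. Let $S_k$ be the set $M_k$ with multiplication $xy:=\pi(x)$. Composing $\pi$ with any map $\mathbb N\to\sL$ gives a product-preserving map $S_k\to\sL$. For $m\in M_k\setminus\mathbb N$, the map $S_k\to\sZ$ sending $m$ to $z$ and everything else to $0$ also preserves products. Together these maps separate points, so $S_k$ lies in the variety.

The twin classes of $S_k$ are the non-empty fibres of $\pi$, exactly $k$ of which are infinite. Thus the $S_k$ are pairwise non-isomorphic. On the other hand, $XY=\pi[X]$ for all $X,Y\in\PP(S_k)$. So $\phi$ restricts to isomorphisms $\PP(S_k)\to\PP(S_l)$ and $\PP_\fin(S_k)\to\PP_\fin(S_l)$.

Suppose now that the variety contains $\sD$. Let $T_k:=\{e,0\}\sqcup M_k$, the only non-zero products being $e^2=e$ and $ex=\pi(x)$ for $x\in M_k$. For $i\in\mathbb N$, map $T_k$ to $\sD$ by sending $e$ to $e$, the fibre $\pi^{-1}(i)$ to $a$, and the rest to $0$. For $m\in M_k\setminus\mathbb N$, send $m$ to $a$ and the rest to $0$. These maps preserve products and separate points, so $T_k$ lies in the variety. Its twin classes are $\{e\}$, $\{0\}$, and the non-empty fibres of $\pi$, so the $T_k$ are pairwise non-isomorphic.

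Write $X':=X\cap\{e,0\}$ and $X'':=X\cap M_k$. For $X,Y\in\PP(T_k)$, we have
\[
XY=
\begin{cases}
\{0\}&\text{if }e\notin X,\\
Y'\cup\pi[Y'']&\text{if }X=\{e\},\\
Y'\cup\pi[Y'']\cup\{0\}&\text{otherwise.}
\end{cases}
\]
Since $\phi(\emptyset)=\emptyset$, the bijection $X\mapsto X'\cup\phi(X'')$ fixes $\{0\}$ and respects the three cases. It is therefore an isomorphism $\PP(T_k)\to\PP(T_l)$, and it maps $\PP_\fin(T_k)$ onto $\PP_\fin(T_l)$.
\end{proof}

\section{Focus on inflations of Clifford semigroups}
\label{sec:inflations}

Throughout this section, $S$ and $T$ are inflations of periodic Clifford semigroups $R$ and $R'$, with associated maps $\rho$ and $\rho'$, and $f\colon\PP(S)\to\PP(T)$ is an isomorphism.

The theorem of Gan and Zhao \cite{GZ} on Clifford semigroups does not apply directly, because $f$ need not map $\PP(R)$ into $\PP(R')$. For instance, let $R$ be the three-element semilattice $\{e,g,0\}$ with $eg=0$, and suppose that $\rho(x)=e$ for some $x\ne e$. Then $\{e,g\}$ and $\{x,g\}$ are indecomposable twins, and exchanging them is an automorphism of $\PP(S)$. We therefore argue from scratch.

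Denote by $H_e$ the maximal subgroup at an idempotent $e$, and by $r^\circ$ the identity of the maximal subgroup containing $r\in R$. Idempotents are ordered by $k\le e$ if $ke=k$. We will use the following elementary facts without comment.
\begin{itemize}
\item We have $(rs)^\circ=r^\circ s^\circ$. The principal ideals of $R$ are the sets $eR=\bigcup_{k\le e}H_k$, with $e$ idempotent.
\item By periodicity, a subsemigroup of $R$ that contains $r$ also contains $r^\circ$.
\item Decomposable elements of $\PP(S)$ are subsets of $R$, and idempotents of $\PP(S)$ are subsemigroups of $R$.
\item Every ideal $J$ of $R$ is a central idempotent of $\PP(S)$, and $JX=J\cap XR$ is an ideal of $R$ for all $X\in\PP(S)$.
\end{itemize}

Call a central idempotent $A$ of $\PP(S)$ \evid{tight} if the set $A\PP(S)\setminus\{A\}$ has an element that acts on it as a two-sided identity. This element is unique, and we denote it by $A^-$. If $A$ is tight, then so is $f(A)$, and $f(A^-)=f(A)^-$.

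\begin{lemma}
\label{lem:tight}
If $e\in R$ is an idempotent that is not the least one, then $eR$ is tight and $(eR)^-=eR\setminus H_e$. Any other tight element has the form $A=eR\setminus H_k$ for idempotents $k<e$, and satisfies
\[
A^-=\{e,k\}A=eR.
\]
\end{lemma}

\begin{proof}
The elements of $(eR)\PP(S)$ are the ideals of $R$ contained in $eR$. If $e$ is the least idempotent, there is only one. Otherwise $eR\setminus H_e$ is the largest of those different from $eR$, which proves the first assertion.

Let $A$ be tight, and put $B:=A^-$, so that $AB=B\ne A$. If $sA\ne A$ for all $s\in A$, then $sAB=sA$ for all $s\in A$, and taking the union over $s$ gives $B=A$. Hence $sA=A$ for some $s\in A$. With $e:=s^\circ$, we get $e\in A\subseteq eR$ and $B\subseteq eR$.

If $hA\ne A$ for some $h\in H_e$, then $hAB=hA$, and multiplying by $h^{-1}$ again gives $B=A$. So $hA=A$ for all $h\in H_e$, and in particular $H_e\subseteq A$.

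Assume that $A\ne eR$. For $t\in eR\setminus A$, the set $\{e,t\}A=A\cup tA$ differs from $A$, whence
\begin{equation}
\label{eq:tight}
B\subseteq(A\cup tA)B=A\cup tA.
\end{equation}
The right-hand side contains $e$, so $B$ contains some $h\in H_e$, and $A=hA\subseteq BA=B$. Fix $a\in B\setminus A$, and set $k:=a^\circ$. Then $k<e$.

No idempotent $u\in A$ satisfies $k\le u<e$. Indeed, such a $u$ would give $uA\ne A$, and hence
\[
a=ua\in uB=uAB=uA\subseteq A.
\]
In particular, $A\cap H_k=\emptyset$. Now let $t\in eR\setminus A$ be arbitrary. By Eq.~\eqref{eq:tight}, $a=ty$ for some $y\in A$. As $k\le y^\circ\in A$, we must have $y\in H_e$. Thus $t=ay^{-1}$ lies both in $H_k$ and in $BA=B$. This proves that $A=eR\setminus H_k$ and $B=eR$. Finally, Eq.~\eqref{eq:tight} with $t=k$ yields $\{e,k\}A=eR$.
\end{proof}

We refer to tight elements of the second kind as \evid{punctured}. They are not ideals of $R$, and the next lemma shows that $f$ cannot confuse them with principal ideals.

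\begin{lemma}
\label{lem:principal}
The isomorphism $f$ maps the set of principal ideals of $R$ onto the set of principal ideals of $R'$.
\end{lemma}

\begin{proof}
If $e$ is the least idempotent of $R$, then $eR$ is the zero of $\PP(S)$, so $O:=f(eR)$ is the zero of $\PP(T)$. Then $O=OR'$ is an ideal of $R'$, and $O=O(gR')=gR'$ for any idempotent $g\in O$.

By Lemma~\ref{lem:tight} and the symmetry between $f$ and $f^{-1}$, it remains to exclude that $f(A)=gR'$ for a punctured element $A=eR\setminus H_k$ and an idempotent $g\in R'$. Suppose that this happens. Then
\[
f(eR)=f(A^-)=gR'\setminus H_g.
\]
This set is an ideal, and it is tight because $eR$ is. So it equals $uR'$ for an idempotent $u<g$ that is not the least one. Define
\[
J:=uR'\setminus H_u\qquad\text{and}\qquad B:=H_g\cup J.
\]
Then $J$ is an ideal of $R'$, and $B$ is an idempotent of $\PP(T)$ disjoint from $H_u$. For $W:=f(\{e\})$, we will show both $WB\ne B$ and $WB=B$.

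Put $Y:=f(\{e,k\})$. The equations $eX=X$ and $X\{e,k\}=\{e,k\}$ have exactly two common solutions in $\PP(S)$, namely $\{e\}$ and $\{e,k\}$. Hence $W$ and $Y$ are the only common solutions of $WX=X$ and $XY=Y$ in $\PP(T)$. Their union is again a solution, so $W\subseteq Y$ or $Y\subseteq W$. Applying $f$ to $eA=A$ and $\{e,k\}A=eR$ gives
\[
(gW)R'=gR'\qquad\text{and}\qquad(gY)R'=uR'.
\]
It follows that $Y\subseteq W$ and that $gY$ meets $H_u$. Since $gY\subseteq gW\subseteq WB$, we conclude that $WB\ne B$.

Next, put $F:=f(R)$. From $RA=eR$ we get $(gF)R'=uR'$, so $gF$ is contained in $uR'$ and meets $H_u$. Let $h\in H_u$. All elements of $\PP(S)R$ are idempotent, and hence so is $hF=h(gF)$. This subsemigroup meets $H_u$, so it contains $u$, which means that $h^{-1}\in gF$. Thus $H_u\subseteq gF$, and
\[
uR'=H_u\cup J\subseteq B(gF)\subseteq uR'.
\]
Therefore $BF=uR'$, that is, $f^{-1}(B)R=eR$. The idempotent $f^{-1}(B)$ is a subset of $R$, so it is contained in $eR$. Consequently $ef^{-1}(B)=f^{-1}(B)$, and applying $f$ gives $WB=B$. This is the required contradiction.
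\end{proof}

\begin{proposition}
\label{prop:inflations}
There is an isomorphism $\theta\colon R\to R'$ such that $f(\{r\})=\{\theta(r)\}$ for all $r\in R$. If the function $\kappa\mapsto2^\kappa$ is injective on cardinals, then $\theta$ extends to an isomorphism $S\to T$.
\end{proposition}

\begin{proof}
Let $e\in R$ be idempotent. By Lemma~\ref{lem:principal}, $f(eR)=gR'$ for an idempotent $g\in R'$. A set $X\in\PP(S)$ is contained in $eR$ if and only if it is decomposable and
\[
XI(eR)=XI\qquad\text{for every principal ideal $I$ of $R$}.
\]
Indeed, these equations say that $XR\subseteq eR$, and every non-empty $X\subseteq eR$ equals $eX$. Using Lemma~\ref{lem:principal} again, we see that $f$ restricts to an isomorphism of monoids $\PP(eR)\to\PP(gR')$.

If $XY=\{e\}$ with $X,Y\in\PP(eR)$, then any $x\in X$ and $y\in Y$ are mutually inverse elements of $H_e$. So the units of $\PP(eR)$ are the singletons contained in $H_e$, and $f$ maps them to the singletons contained in $H_g$. The same applies to $f^{-1}$, and the first assertion follows.

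Fix $r\in R$. A set $X\in\PP(S)$ satisfies $XY=rY$ for all $Y\in\PP(S)$ if and only if $\rho[X]=\{r\}$. Sufficiency is clear. For necessity, let $x\in\rho[X]$. Taking $Y=\{x^\circ\}$ gives $x=rx^\circ$, so $x^\circ\le r^\circ$, and taking $Y=\{r^\circ\}$ then gives $x=xr^\circ=r$.

Hence $f$ maps the non-empty subsets of $\rho^{-1}(r)$ bijectively onto those of $\rho'^{-1}(\theta(r))$. If $\kappa\mapsto2^\kappa$ is injective, these two fibres have the same cardinality. We can then extend $\theta$, fibre by fibre, to a bijection $\bar\theta\colon S\to T$ with $\rho'\circ\bar\theta=\theta\circ\rho$. For all $x,y\in S$, we get
\[
\bar\theta(x)\bar\theta(y)=\theta(\rho(x))\theta(\rho(y))=\theta(xy)=\bar\theta(xy).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof-main}

If \ref{it:b} fails, then $\VV$ contains an ambiguous sequence by Propositions~\ref{prop:N} and~\ref{prop:LD}. So \ref{it:a} implies \ref{it:b}, and \ref{it:b} is equivalent to \ref{it:c} by Proposition~\ref{prop:structure}.

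Assume GCH and \ref{it:c}. If all members of $\VV$ are completely regular, then Theorem~\ref{thm:YZ} gives \ref{it:a}. Otherwise they are all inflations of Clifford semigroups. In that case $\VV$ does not contain the infinite monogenic semigroup, which has no idempotent, so all its members are periodic. Since GCH makes $\kappa\mapsto2^\kappa$ injective, Proposition~\ref{prop:inflations} gives \ref{it:a}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:non-injective}]
A variety containing $\sZ$ contains all null semigroups (those in which all products are equal), and a variety containing $\sL$ or $\sL^\op$ contains all left or right zero semigroups, respectively. A semigroup of any of these three kinds is determined by its cardinality, and its large power semigroup is of the same kind. So those of cardinalities $\kappa$ and $\lambda$ have isomorphic large power semigroups.

A globally determined variety therefore omits $\sZ$, $\sL$, and $\sL^\op$. It also omits $\sD$ and $\sD^\op$, which contain copies of $\sZ$. By Lemma~\ref{lem:forbidden}, it consists of Clifford semigroups. Conversely, the members of a variety of Clifford semigroups are periodic, and the first assertion of Proposition~\ref{prop:inflations} applies with $S=R$ and $T=R'$.
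\end{proof}

\section{Proof of Theorem~\ref{thm:finite}}
\label{sec:proof-finite}

Let $S$ and $T$ be finite commutative semigroups with zero in which all squares vanish, and let $f\colon\PP(S)\to\PP(T)$ be an isomorphism. As $\{0\}$ is the zero of either power semigroup, $f(\{0\})=\{0\}$.

Write $X^+:=X\cup\{0\}$, and call a non-empty set $X$ \evid{isotropic} if $X^2=\{0\}$. Singletons are isotropic, and isotropy is preserved by $f$ and $f^{-1}$. The next lemma compares unions in $S$ with unions in $T$ by expanding one product in two ways, as in the Eckmann--Hilton argument \cite{EH}.

\begin{lemma}
\label{lem:monotone}
Let $X,B\in\PP(S)$ be isotropic.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:zero} $0\in XB$ if and only if $0\in f(XB)$.
\item\label{it:mono} If $\emptyset\ne B'\subseteq B$, then $f(XB')\subseteq f(XB)^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:zero} Every square in $\PP(S)$ contains $0$, and $(XB)^+=(X\cup B)^2$. So $0\in XB$ if and only if $XB$ is a square. The same criterion holds for $f(X)f(B)$ in $\PP(T)$.

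\ref{it:mono} Let $B_1,B_2$ be isotropic sets with $B_1B_2=\{0\}$, and define
\[
U:=X\cup B_2,\qquad V:=f^{-1}\bigl(f(X)\cup f(B_1)\bigr),\qquad C_i:=f^{-1}\bigl(f(XB_i)^+\bigr).
\]
Computing in $\PP(T)$ gives $XV=C_1$ and $B_2V=C_2$, so $UV=C_1\cup C_2$. Computing in $\PP(S)$ gives $UB_1=(XB_1)^+$ and $UX=(XB_2)^+$. Since $f(UV)=f(UB_1)\cup f(UX)$, we find that
\begin{equation}
\label{eq:interchange}
f(C_1\cup C_2)=f\bigl((XB_1)^+\bigr)\cup f\bigl((XB_2)^+\bigr).
\end{equation}

For $B_1=\{0\}$, this reads $f(C_2^+)=f((XB_2)^+)^+$. Both $C_2$ and $f((XB_2)^+)$ are squares, so they already contain $0$. Hence $C_2=(XB_2)^+$, that is,
\[
f\bigl((XB_2)^+\bigr)=f(XB_2)^+\qquad\text{for every isotropic }B_2.
\]
With $B_1=B'$ and $B_2=B$, Eq.~\eqref{eq:interchange} now becomes $f(XB)^+=f(XB')^+\cup f(XB)^+$, which proves the inclusion.
\end{proof}

\begin{lemma}
\label{lem:thin}
For all $a,b\in S$, the set $f(\{ab\})$ is a singleton and $f(\{a\})$ is contained in a twin class of $T$.
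\end{lemma}

\begin{proof}
Put $A:=f(\{a\})$ and $B:=f(\{b\})$. For the first assertion we may assume $ab\ne0$, so that $0\notin AB$ by Lemma~\ref{lem:monotone}\ref{it:zero}. Pick $a'\in A$ and $b'\in B$. Two applications of Lemma~\ref{lem:monotone}\ref{it:mono} to $f^{-1}$ give
\[
f^{-1}(\{a'b'\})\subseteq f^{-1}(a'B)^+\subseteq f^{-1}(AB)^+=\{ab,0\}.
\]
As $a'b'\ne0$, the leftmost set avoids $0$ by Lemma~\ref{lem:monotone}\ref{it:zero}. So $f(\{ab\})=\{a'b'\}$.

For the second assertion, we must show that $At$ is a singleton for each $t\in T$. Let $C:=f^{-1}(\{t\})$. If $aC=\{0\}$, then $At=\{0\}$. Otherwise, choose $c\in C$ with $ac\ne0$. By the first part, $Af(\{c\})=\{z\}$ for some $z\ne0$. Given $a'\in A$, Lemma~\ref{lem:monotone}\ref{it:mono}, applied to $X=f^{-1}(\{a'\})$ and $\{c\}\subseteq C$, yields
\[
\{z\}=a'f(\{c\})\subseteq\{a't,0\}.
\]
Thus $At=\{z\}$.
\end{proof}

We can now finish the proof. Write $[x]$ for the twin class of $x$. The twins of $\{x\}$ in the power semigroup are exactly the non-empty subsets of $[x]$, and there are $2^{|[x]|}-1$ of them. So Lemma~\ref{lem:thin}, applied to $f$ and $f^{-1}$, provides a size-preserving bijection $\sigma$ from the twin classes of $S$ to those of $T$ such that $f(\{x\})\subseteq\sigma([x])$ for all $x\in S$.

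The same lemma provides an injection $h$ from the decomposable elements of $S$ into $T$ with $f(\{z\})=\{h(z)\}$, and hence $h(z)\in\sigma([z])$. Since the twin classes are finite, $h$ extends to a bijection $\theta\colon S\to T$ with $\theta(x)\in\sigma([x])$ for all $x$. Then $\{\theta(x)\}$ is a twin of $f(\{x\})$, and therefore
\[
\{\theta(x)\theta(y)\}=f(\{x\})f(\{y\})=f(\{xy\})=\{\theta(xy)\},\qquad\text{for all }x,y\in S.
\]
So $\theta$ is an isomorphism from $S$ to $T$.\qed

\end{document}
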